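\documentclass[onecolumn,showkeys,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vm}{\mathbf m}
\newcommand{\vb}{\mathbf b}
\newcommand{\vs}{\boldsymbol\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Resonant Josephson oscillation and threshold-free self-trapping in helicoidal spin-orbit coupled Bose-Einstein condensates with optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the population imbalance of a helicoidal spin-orbit coupled Bose-Einstein condensate in linear and nonlinear optical lattices directly from the Gross-Pitaevskii equations, without a trial function. Let $\alpha$ and $\beta$ be the strengths of the spin-orbit coupling and the helicoidal gauge potential, and let $\kappa=\sqrt{\alpha^2+\beta^2}$. For a pinned soliton with weak spin-dependent terms we derive the Josephson equations with an error bound uniform in $\alpha$ and $\beta$. Their frequency differs from the variational one and has resonances set by the nonlinear lattice. We then prove that every state of bounded energy keeps its imbalance for times $t\ll\kappa^3$, with no smallness condition on the interactions, lattice depths or Zeeman splitting. The exponent $3$ is optimal among lattices with three bounded derivatives. Finally, we find the energy threshold for permanent self-trapping up to an error $O(1/\beta)$. At zero Zeeman splitting and for dominant intra-component attraction, the self-trapping window opens, to leading order, at $\beta=\alpha/\sqrt2$.
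\end{abstract}

\keywords{Helicoidal spin-orbit coupling; Gross-Pitaevskii equation; Josephson oscillation; Optical lattices; Self-trapping}
\maketitle

\section{Introduction}
Two coherently coupled condensates can exchange atoms periodically. Interactions may arrest this exchange, so that one condensate stays more populated than the other. These two regimes, Josephson-type (JT) oscillation and self-trapping, are usually described by two-mode equations \cite{raghavan}. For a double well, solutions of the two-mode equations are known to approximate small solutions of the Gross-Pitaevskii equation (GPE) over long finite times \cite{mw,gmw}.

In a Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC), the two modes may be pseudo-spin states. JT oscillation of Raman-coupled solitons has been studied variationally and numerically, both without \cite{abdullaev} and with \cite{ss23} optical lattices. A linear coupling that supplies the momentum difference between the two band minima gives a momentum-space Josephson effect \cite{hou,mukho}. Bao and Cai proved that strong SOC removes the effect of the Raman term from the ground state \cite{baocai}.

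Kartashov and Konotop studied solitons with helicoidal SOC. They showed that a gauge transformation gives the Manakov system when the interactions are equal and the Zeeman splitting vanishes \cite{kk}. Later work treats, for example, modulational instability \cite{tabi} and two-dimensional dynamics \cite{biswal}. The work closest to ours is that of Sultana and Sekh \cite{ss24}, who included a linear optical lattice (LOL), a nonlinear optical lattice (NOL) and unequal interactions. From a Gaussian trial function with fixed width, position and mean wavenumber, they obtained a JT frequency and a self-trapping condition. Numerical solutions of their reduced equations indicate that the gauge potential favors self-trapping. The error of that reduction was not estimated.

Our aim is to establish what holds for the full GPE of Ref.~\cite{ss24}. Theorem~\ref{t1} gives Josephson equations for pinned solitons with a controlled error. It replaces the variational frequency and threshold, and shows that a resonant NOL sustains large oscillations however strong the gauge potential is. Theorem~\ref{t2}, our main result, shows that a strong gauge potential locks the imbalance of \emph{every} state of bounded energy for a long time. The state need not be a soliton, and no threshold has to be exceeded. Theorem~\ref{t3} gives an asymptotically sharp energy condition for self-trapping at all times. The last two results hold for interactions and lattices of any strength.

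In section II, we write the GPE in a frame that follows the spin helix. In section III, we derive the Josephson equations and their frequency. In section IV, we prove the results on self-trapping. Section V contains our conclusions.

\section{General Formalism}
With $p=-i\partial_x$, the model of Ref.~\cite{ss24} for $\psi=(\psi_1,\psi_2)^T$ reads
\begin{equation}
i\psi_t=\Big[\frac{p^2}{2}+p(\alpha\sigma_1-\beta\sigma_3)+V+\frac{\Delta}{2}\sigma_3-g_+\rho-g_-s\,\sigma_3\Big]\psi .
\label{gpe}
\end{equation}
Here $\rho=\psi^\dagger\psi$, $s=\psi^\dagger\sigma_3\psi$ and $g_\pm=(g_1\pm g_2)/2$, where $g_1$ and $g_2$ are the intra- and inter-component attractions. The parameters $\alpha\ge0$, $\beta>0$ and $\Delta$ measure the SOC, the helicoidal gauge potential and the Zeeman splitting. As in Ref.~\cite{ss24}, the axial harmonic trap is neglected. The lattices considered there are
\begin{equation}
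V=V_0\cos(2k_lx),\qquad g_1=\gamma_0+\gamma_1\cos(2k_nx),\qquad g_2=\beta_0+\beta_1\cos(2k_nx).
\label{lat}
\end{equation}
Unless we refer to Eq.~(\ref{lat}), $V$ and $g_{1,2}$ may be any real smooth functions that are bounded together with their derivatives. The norm is $N=\int\rho\,dx$ and the population imbalance is $Z=N^{-1}\int s\,dx$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product.

Put $\alpha=\kappa\sin\theta$ and $\beta=\kappa\cos\theta$. Following Ref.~\cite{kk}, we substitute
\[
\psi=e^{i\kappa^2t/2}\,e^{i\theta\sigma_2/2}\,e^{i\kappa x\sigma_3}\,u .
\]
The constant rotation turns $\alpha\sigma_1-\beta\sigma_3$ into $-\kappa\sigma_3$, and the last factor removes this term. We obtain
\begin{equation}
iu_t=-\tfrac12u_{xx}+F,\qquad
F=\Big[V-g_+\rho+\Big(\frac{\Delta}{2}-g_-s\Big)\ve\cdot\vs\Big]u,
\label{ueq}
\end{equation}
where
\[
\ve(x)=(\sin\theta\cos2\kappa x,\ \sin\theta\sin2\kappa x,\ \cos\theta)
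\]
is a helix of pitch $\pi/\kappa$. In terms of the spin density $\vn=u^\dagger\vs u$ and $q=n_1+in_2=2u_1^*u_2$, we have
\begin{equation}
\rho^2=n_3^2+|q|^2,\qquad s=\ve\cdot\vn=n_3\cos\theta+\sin\theta\,\re(qe^{-2i\kappa x}).
\label{s}
\end{equation}

The energy, measured from the band bottom $-\kappa^2N/2$, is
\begin{align}
E&=\int\big[\tfrac12|u_x|^2+W(x,x,u)\big]dx,\nonumber\\
W(x,y,u)&=V(x)\rho+\frac{\Delta}{2}\,\ve(y)\cdot\vn-\frac{g_+(x)}{2}\rho^2-\frac{g_-(x)}{2}\,[\ve(y)\cdot\vn]^2 .
\label{en}
\end{align}
Thus $F=\partial W/\partial u^\dagger$ at $y=x$. The lattice variable $x$ and the helix variable $y$ are kept separate for later use. For a scalar or spinor $f$ we also define the spin-independent energy
\[
E_s[f;g]=\int\big(\tfrac12|f_x|^2+V|f|^2-\tfrac12g|f|^4\big)dx .
\]

Equation~(\ref{ueq}) is globally well posed in $H^1$ and conserves $N$ and $E$ \cite{caz}. Since $F$ is continuous in time with values in $H^1$, the solution in the interaction picture is $C^1$ in $H^1$. This justifies the time derivatives taken below. Suppose that
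\begin{equation}
M^{-1}\le N\le M,\qquad E\le M,\qquad |\Delta|,\ |V|,\ |g_1|,\ |g_2|\le M
\label{M}
\end{equation}
for some number $M$, which may be large. The inequality $\|u\|_\infty^2\le\|u\|\,\|u_x\|$ gives $E\ge\frac12\|u_x\|^2-C\|u_x\|-C$. Hence
\begin{equation}
\|u_x(t)\|+\|u(t)\|_\infty\le C\quad\text{for all }t,
\label{apriori}
\end{equation}
with $C$ depending only on $M$. Throughout the paper, the positive constants $c$ and $C$, and those implied by $O(\cdot)$, are independent of $\alpha$, $\beta$ and $t$.

The Gaussian states of Ref.~\cite{ss24} have width $w$ and wavenumbers $k_0\pm\beta$. For them
$\|u_x\|=\|(p+\alpha\sigma_1-\beta\sigma_3)\psi\|\le(|k_0|+w^{-1}+\alpha)\sqrt N$. At fixed $\alpha$ they therefore satisfy Eq.~(\ref{M}) uniformly in $\beta$.

Let $\vm=N^{-1}\int\vn\,dx$ be the mean spin. Equation~(\ref{ueq}) gives the exact law
\begin{equation}
\dot\vm=\frac1N\int(\Delta-2g_-s)\,\ve\times\vn\,dx .
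\label{spin}
\end{equation}
Integration by parts gives
\begin{equation}
\Big|\int fe^{ikx}dx\Big|\le\frac1{|k|}\int|f_x|\,dx .
\label{osc}
\end{equation}
Taking $f=q$ and using Eqs.~(\ref{s}) and (\ref{apriori}), we find
\begin{equation}
|Z-m_3\cos\theta|\le C\alpha/\kappa^2 .
\label{Zm}
\end{equation}

\section{Helicoidal gauge potential and JT oscillation of pinned solitons}
Fix $V$ and a spin-independent attraction $g(x)\ge0$. Let $\phi\in H^1$ be a real solution of $-\frac12\phi''+V\phi-g\phi^3=\mu\phi$ with $\|\phi\|^2=N$. We call $\phi$ \emph{pinned} if it satisfies the usual condition for energetic stability,
\begin{equation}
\langle v,Lv\rangle\ge c\|v\|_{H^1}^2\quad\text{for all }v\perp\phi,\qquad
L=-\tfrac12\partial_x^2+V-\mu-3g\phi^2 .
\label{pin}
\end{equation}

We first check that such solitons exist in the LOL of Eq.~(\ref{lat}). Take $V_0<0$ and a constant $g>0$, and put $\ell=2/(gN)$. We claim that an even pinned soliton exists if $k=k_l\ell>0$ lies in a bounded range and $\eta=|V_0|\ell^2$ is small enough. This covers shallow lattices, and also narrow solitons in a lattice of any depth.

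After rescaling, $V=-\eta\cos2kx$ and the soliton at $\eta=0$ is $\phi_0=\operatorname{sech}x$. At $\eta=0$, Eq.~(\ref{pin}) holds for even $v$ \cite{wein}. The implicit function theorem then gives an even solution $\phi\to\phi_0$ of the same norm, with uniform exponential decay, for which Eq.~(\ref{pin}) still holds for even $v$. On odd functions the spectrum of $L$ at $\eta=0$ is $\{0\}\cup[\frac12,\infty)$. For small $\eta$ there is therefore one odd eigenvalue $\lambda$ near zero, with eigenfunction $v\to\phi_0'$. From $L\phi'=-V'\phi$ and $|\sin2kx|\le2k|x|$ we get
\[
\lambda\langle v,\phi'\rangle=-2k\eta\int v\phi\sin2kx\,dx
=2k^2\eta\Big[\frac{2\pi k}{\sinh\pi k}+o(1)\Big].
\]
Hence $\lambda>0$, which proves the claim.

For a pinned soliton we define a vector, a symmetric matrix and a Hamiltonian by
\begin{equation}
\vb=\frac1N\int\phi^2\,\ve\,dx,\qquad
K=\frac1N\int g_-\phi^4\,\ve\,\ve^T dx,\qquad
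H(\vm)=\Delta\,\vb\cdot\vm-\vm\cdot K\vm .
\label{H}
\end{equation}
The Josephson equations of the system are those of a classical top,
\begin{equation}
\dot\vm_*=\nabla H(\vm_*)\times\vm_*=(\Delta\vb-2K\vm_*)\times\vm_* ,
\label{top}
\end{equation}
in the following precise sense.

\begin{theorem}\label{t1}
Let $\phi$ be pinned. There are $\varepsilon_0>0$ and $C$, depending only on $\phi$, $V$ and $g$, with the following property. Suppose that $\varepsilon\le\varepsilon_0$, $\|u(0)\|^2=N$ and
\[
|\Delta|+\|g_-\|_\infty+\|g_+-g\|_\infty\le\varepsilon,\qquad
\|u(0)-\phi\chi_0\|_{H^1}\le\varepsilon
\]
for a unit spinor $\chi_0$. Then $u(t)$ stays within $C\sqrt\varepsilon$ of the set $\{\phi\chi:|\chi|=1\}$ in $H^1$ for all $t$. Moreover,
\begin{equation}
|Z(t)-\vb\cdot\vm_*(t)|\le C\varepsilon\,e^{C\varepsilon|t|},
\label{err}
\end{equation}
where $\vm_*$ solves Eq.~(\ref{top}) with $\vm_*(0)=\chi_0^\dagger\vs\chi_0$.
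\end{theorem}

\begin{proof}
We use the energy as a Lyapunov function, as in Ref.~\cite{wein}. Write $u=\phi a+r$ with $a=N^{-1}\int\phi u\,dx$, so that both components of $r$ are orthogonal to $\phi$. Put $R=\|r\|_{H^1}$. Then $R(0)\le C\varepsilon$ and $N|a|^2=N-\|r\|^2$. While $R$ is small, the spinor $\chi=a/|a|$ satisfies
\[
v\equiv u-\phi\chi=r+O(R^2),\qquad \vm=\chi^\dagger\vs\chi+O(R^2),\qquad Z=\vb\cdot\vm+O(R).
\]
The state $\phi\chi$ is a critical point of $E_s[\,\cdot\,;g]-\mu\|\cdot\|^2$ and has the same norm as $u$. Therefore
\[
E_s[u;g]-E_s[\phi;g]=\langle v,Lv\rangle+2\int g\phi^2\big[|v|^2-(\re\chi^\dagger v)^2\big]dx+O(R^3).
\]
The integral is nonnegative, so by Eq.~(\ref{pin}) this difference lies between $cR^2$ and $CR^2$. The remaining part of the energy is
\[
E-E_s[u;g]=-\tfrac12\int(g_+-g)\phi^4dx+\tfrac N2H(\vm)+O(\varepsilon R).
\]
Conservation of $E$ and Young's inequality give
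\begin{equation}
cR(t)^2+H(\vm(t))\le H(\vm(0))+C\varepsilon^2 .
\label{lyap}
\end{equation}
Since $|H|\le C\varepsilon$ on the unit ball, $R^2\le C\varepsilon$. By continuity $R$ stays small, and all these relations hold for all $t$.

Inserting $u=\phi\chi+v$ in Eq.~(\ref{spin}) gives
\[
\dot\vm=\nabla H(\vm)\times\vm+O(\varepsilon R).
\]
As $|\nabla H|\le C\varepsilon$, it follows that $|dH(\vm)/dt|\le C\varepsilon^2R$. For $t\ge0$, Eq.~(\ref{lyap}) now yields $R^2\le C\varepsilon^2Y$ with $Y=1+\int_0^tR\,dt'$. Thus $\dot Y\le C\varepsilon\sqrt Y$, and so $R\le C\varepsilon(1+\varepsilon t)$. The vector field in Eq.~(\ref{top}) has Lipschitz constant at most $C\varepsilon$ on the unit ball, and $|\vm(0)-\vm_*(0)|\le C\varepsilon$. Gronwall's inequality gives $|\vm-\vm_*|\le C\varepsilon e^{C\varepsilon t}$, and Eq.~(\ref{err}) follows. Negative times are treated in the same way. No estimate used a derivative of $\ve$ or $g_\pm$, so the constants are as stated.
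\end{proof}

The time scale of Eq.~(\ref{top}) is $1/\varepsilon$, and the error stays small up to times $c\,\varepsilon^{-1}\ln(1/\varepsilon)$.

To find the JT frequency, take $\Delta=0$ and let $\phi$ and $g_-$ be even. With $J_j=N^{-1}\int g_-\phi^4\cos(2j\kappa x)\,dx$, the nonzero entries of $K$ are
\[
K_{11}=\tfrac12(J_0+J_2)\sin^2\theta,\quad K_{22}=\tfrac12(J_0-J_2)\sin^2\theta,\quad
K_{33}=J_0\cos^2\theta,\quad K_{13}=K_{31}=J_1\sin\theta\cos\theta .
\]
The point $\vm_*=(0,1,0)$ is an equilibrium with zero imbalance. Linearizing Eq.~(\ref{top}) about it gives $\nu^2=4[(K_{11}-K_{22})(K_{33}-K_{22})-K_{13}^2]$, that is,
\begin{equation}
\nu^2=\frac{2\alpha^2}{\kappa^4}\Big[(2\beta^2-\alpha^2)J_0J_2+\alpha^2J_2^2-2\beta^2J_1^2\Big].
\label{nu}
\end{equation}
If the bracket is negative, the balanced state is a saddle of Eq.~(\ref{top}). For the NOL of Eq.~(\ref{lat}) and the limiting profile $\phi=\sqrt{N/2\ell}\,\operatorname{sech}(x/\ell)$, the Fourier transform of $\operatorname{sech}^4$ gives
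\begin{equation}
J_j=\frac{N}{6\ell}\Big\{(\gamma_0-\beta_0)\Phi(j\kappa\ell)+\frac{\gamma_1-\beta_1}{2}\sum_\pm\Phi\big((j\kappa\pm k_n)\ell\big)\Big\},
\qquad \Phi(z)=\frac{\pi z(1+z^2)}{\sinh\pi z}.
\label{J}
\end{equation}

The frequency found in Ref.~\cite{ss24} is $[A^2+A(\Lambda+B)]^{1/2}$. There $A=2k_0\alpha e^{-\beta^2w^2}$, and $\Lambda+B$ is the value of $2J_0$ for the Gaussian profile. That expression tends to $|A|$ as $g_-\to0$, whereas $\nu$ in Eq.~(\ref{nu}) tends to zero. The limit can be checked exactly: for $\Delta=g_-=0$ and $g_+=g$, the state $e^{-i\mu t}\phi\chi$ solves Eq.~(\ref{ueq}) for every unit spinor $\chi$. A pinned soliton thus has no tunneling term due to the SOC alone.

Equation~(\ref{J}) has resonances at $k_n=\kappa$ and $k_n=2\kappa$. At the second one the NOL transfers atoms in pairs, so it is a nonlinear counterpart of the coupling used in Refs.~\cite{hou,mukho}. To see its effect, fix $\theta\in(0,\pi/2)$ and take
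\begin{equation}
\Delta=0,\qquad g_+=g,\qquad g_-=\varepsilon\cos4\kappa x .
\label{res}
\end{equation}
By Eq.~(\ref{osc}), $K/\varepsilon\to Q\operatorname{diag}(1,-1,0)$ as $\kappa\to\infty$, where $Q=(4N)^{-1}\sin^2\theta\int\phi^4dx$. The limiting form of Eq.~(\ref{top}) is
\[
\dot m_1=2\varepsilon Qm_2m_3,\qquad \dot m_2=2\varepsilon Qm_1m_3,\qquad \dot m_3=-4\varepsilon Qm_1m_2 .
\]
For $0<\zeta<1$ it is solved by
$\big(-\zeta\operatorname{cn}/\sqrt2,\ \sqrt{1-\zeta^2/2}\,\operatorname{dn},\ \zeta\operatorname{sn}\big)$,
where the Jacobi functions have modulus $\zeta/\sqrt{2-\zeta^2}$ and argument $\Omega t$. Choose $\chi_0$ to match this solution at $t=0$. Theorem~\ref{t1} and continuous dependence on $K/\varepsilon$ then give, for the full GPE,
\begin{equation}
Z(t)=\zeta\cos\theta\,\operatorname{sn}(\Omega t)+o(1),\qquad \Omega=2\varepsilon Q\sqrt{2-\zeta^2}.
\label{sn}
\end{equation}
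The error tends to zero uniformly for bounded $\varepsilon t$ as $\varepsilon\to0$ and $\kappa\to\infty$, at any relative rate. Neither the amplitude nor the frequency depends on $\kappa$.

\section{Effects of helicoidal gauge potential and optical lattices on self-trapping of general states}
We now allow arbitrary states and spin-dependent terms of any size. By Eq.~(\ref{s}), the third component of Eq.~(\ref{spin}) is
\[
N\dot m_3=\sin\theta\,\im\int\big[(\Delta-2g_-n_3\cos\theta)\,q\,e^{-2i\kappa x}-g_-q^2\sin\theta\,e^{-4i\kappa x}\big]dx .
\]
Assume Eq.~(\ref{M}) and take the lattices of Eq.~(\ref{lat}) with any $k_l,k_n>0$. Expanding $g_-$ in exponentials and using Eqs.~(\ref{apriori}) and (\ref{osc}), we get
\begin{equation}
|\dot m_3|\le\frac{C}{\min\{\kappa,\ |k_n-\kappa|,\ |k_n-2\kappa|\}} .
\label{first}
\end{equation}
For large $\kappa$, a finite fraction of the atoms can therefore be transferred in a time of order one only near the two resonances. For fixed lattices, Eq.~(\ref{first}) locks the imbalance for $t\ll\kappa$. The locking in fact lasts much longer.

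\begin{theorem}\label{t2}
Assume Eq.~(\ref{M}), and let the first three derivatives of $V$, $g_1$ and $g_2$ be bounded by $M$. There is $C=C(M)$ such that every $H^1$ solution satisfies, for all $\kappa\ge1$ and all $t$,
\begin{equation}
|Z(t)-Z(0)|\le C\Big(\frac{1+\alpha}{\kappa^2}+\frac{|t|}{\kappa^3}\Big).
\label{lock}
\end{equation}
The factor $\kappa^{-3}$ cannot be replaced by any function that is $o(\kappa^{-3})$.
\end{theorem}

\begin{proof}
The idea is to compare two momenta. The true momentum contains the term $\kappa Nm_3$. A finite-difference momentum, whose step is one pitch of the helix, contains no such term. We show that the two feel almost the same force.

Let $h=\pi/\kappa$, $(\tau u)(x)=u(x+h)$ and $d=\tau u-u$. Define
\[
\Pi=\langle\psi,p\psi\rangle=\langle u,pu\rangle+\kappa Nm_3,\qquad
D=\im\langle u,\tau u\rangle=\langle u,\sin(hp)u\rangle ,
\]
and put $I=h\Pi-D$. Since $|z-\sin z|\le z^2/2$ for real $z$,
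\begin{equation}
|I-\pi Nm_3|=\big|\langle u,(hp-\sin hp)u\rangle\big|\le\tfrac12h^2\|u_x\|^2\le Ch^2 .
\label{Im}
\end{equation}

In Eq.~(\ref{gpe}) only $V$ and $g_\pm$ depend explicitly on $x$. Ehrenfest's law is therefore
\[
\dot\Pi=-\int(\partial_1W)(x,x,u)\,dx ,
\]
where $\partial_1$ acts on the first argument of $W$ only. The kinetic term of Eq.~(\ref{ueq}) commutes with $\tau$, so
\[
\dot D=\re\int\big[F^\dagger\tau u-(\tau F)^\dagger u\big]dx=\re\int(F+\tau F)^\dagger d\,dx .
\]
The second equality uses $\int(\tau F)^\dagger\tau u\,dx=\int F^\dagger u\,dx$.

For each $x$ consider the function
\[
f_x(\xi)=W\big(x+\xi h,\ x,\ u(x)+\xi d(x)\big),\qquad 0\le\xi\le1,
\]
in which the helix variable is held fixed. Because $\ve(x+h)=\ve(x)$, we have $f_x(1)=f_{x+h}(0)$, and hence $\int[f_x(1)-f_x(0)]\,dx=0$. For the same reason,
\[
f_x'(0)=h\,\partial_1W+2\re F^\dagger d,\qquad
f_x'(1)=h\,\tau(\partial_1W)+2\re(\tau F)^\dagger d ,
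\]
where $\partial_1W$ stands for $(\partial_1W)(x,x,u(x))$. It follows that $-\dot I=\frac12\int[f_x'(0)+f_x'(1)]\,dx$. The error formula of the trapezoidal rule is
\[
\tfrac12[f'(0)+f'(1)]-[f(1)-f(0)]=\tfrac12\int_0^1\xi(1-\xi)f'''(\xi)\,d\xi .
\]
It gives the exact identity
\begin{equation}
\dot I=-\frac12\int dx\int_0^1\xi(1-\xi)\,f_x'''(\xi)\,d\xi .
\label{trap}
\end{equation}

No derivative of $\ve$ occurs in Eq.~(\ref{trap}). The function $W$ is a sum of quadratic and quartic terms in $u$, and $U=|u|+|\tau u|$ is bounded by Eq.~(\ref{apriori}). Hence
\[
|f_x'''|\le C\big(h^3U^2+h^2U|d|+h|d|^2+|d|^3\big).
\]
Using $\|d\|\le h\|u_x\|\le Ch$, we obtain
\begin{equation}
|\dot I|\le Ch^3+Ch^2\|d\|_\infty .
\label{Idot}
\end{equation}

It remains to bound $\|d\|_\infty$ on average in time. The difference $d$ solves $id_t+\frac12d_{xx}=\tau F-F$. The periodicity of $\ve$ gives $|\tau F-F|\le C(|d|+hU)$, so $\|\tau F-F\|\le Ch$. The one-dimensional Strichartz inequality \cite{caz} states that
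\[
\Big(\int_{t_0}^{t_0+1}\|d\|_\infty^4\,dt\Big)^{1/4}
\le C\Big(\|d(t_0)\|+\int_{t_0}^{t_0+1}\|id_t+\tfrac12d_{xx}\|\,dt\Big).
\]
Its right side is at most $Ch$ for every $t_0$. By Eq.~(\ref{Idot}) and H\"older's inequality, $I$ changes by at most $Ch^3$ on any unit time interval. With Eq.~(\ref{Im}) this gives
\[
|m_3(t)-m_3(0)|\le C\big(\kappa^{-2}+|t|\kappa^{-3}\big),
\]
and Eq.~(\ref{lock}) follows from Eq.~(\ref{Zm}).

For the last assertion, fix $\theta\in(0,\pi/2)$ and a pinned soliton in a cosine LOL with constant $g$. Take Eq.~(\ref{res}) with $\varepsilon=\kappa^{-3}$. The first three derivatives of $g_-$ are bounded by $64$, so the hypotheses hold with $M$ independent of $\kappa$. By Eq.~(\ref{sn}), $Z$ changes by $\zeta\cos\theta+o(1)$ in a quarter period, which is a fixed multiple of $\kappa^3$. The term $(1+\alpha)/\kappa^2$ tends to zero, so a factor $o(\kappa^{-3})$ in Eq.~(\ref{lock}) is impossible.
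\end{proof}

Theorem~\ref{t2} applies to moving, colliding and radiating solitons, to incommensurate lattices, and to either sign of the interactions. It sets no condition on the initial imbalance or phase.

We next ask when self-trapping is permanent. Let $E_c$ be the infimum of $E$ over states of norm $N$ with $Z=0$, and let $E_{\min}$ be the infimum over all states of norm $N$. A solution with $E<E_c$ never reaches $Z=0$, and no larger energy bound excludes $Z=0$. To evaluate $E_c$, define the scalar ground-state energy and two effective interactions by
\begin{equation}
\mathcal E_N[g]=\inf_{\|f\|^2=N}E_s[f;g],\qquad
g_\perp=g_++\frac{\alpha^2}{2\kappa^2}\,g_-,\qquad
g_\parallel=g_++\frac{\beta^2}{\kappa^2}\,g_- .
\label{geff}
\end{equation}

\begin{theorem}\label{t3}
Let $g_1,g_2\ge0$ and $M^{-1}\le N\le M$. Let $\Delta$, $V$, $g_{1,2}$ and $g_{1,2}'$ be bounded by $M$, and put $\delta=\alpha/(\beta\kappa)\le1/\beta$. There is $C=C(M)$ such that
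\begin{equation}
\big|E_c-\mathcal E_N[g_\perp]\big|\le C\delta .
\label{Ec}
\end{equation}
Every solution with $E<\mathcal E_N[g_\perp]-C\delta$ keeps the sign of its imbalance, and
\begin{equation}
|Z(t)|\ge C^{-1}\cos\theta\,\big(\mathcal E_N[g_\perp]-C\delta-E\big)\quad\text{for all }t.
\label{perm}
\end{equation}
If $\Delta=0$ and $g_-$ does not change sign, then
$E_{\min}=\min\{\mathcal E_N[g_\perp],\mathcal E_N[g_\parallel]\}+O(\delta)$.
\end{theorem}

\begin{proof}
Very wide trial functions show that $\mathcal E_N[g_\perp]$ and $\mathcal E_N[g_\parallel]$ are at most $MN$. We therefore need only consider states of bounded energy, and these satisfy Eq.~(\ref{apriori}). By Eq.~(\ref{s}),
\[
s^2=n_3^2\cos^2\theta+\tfrac12(\rho^2-n_3^2)\sin^2\theta
+n_3\sin2\theta\,\re(qe^{-2i\kappa x})+\tfrac12\sin^2\theta\,\re(q^2e^{-4i\kappa x}).
\]
We estimate the contribution of the last two terms by Eq.~(\ref{osc}). This gives
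\begin{equation}
E=\bar E+\tfrac12\Delta NZ+O(\alpha/\kappa^2),\qquad
\bar E=E_s[u;g_\perp]-\tfrac12\int(g_\parallel-g_\perp)\,n_3^2\,dx ,
\label{avg}
\end{equation}
where $\alpha/\kappa^2\le\delta$. Since $\rho^2+n_3^2=2(|u_1|^4+|u_2|^4)$, we can also write
\begin{equation}
\bar E=\tfrac12\sum_{j=1}^2E_s[\sqrt2\,u_j;g_\perp]+\tfrac12\int(2g_\perp-g_\parallel)\,n_3^2\,dx .
\label{split}
\end{equation}
The last term is nonnegative, because $2g_\perp-g_\parallel=g_1\sin^2\theta+g_2\cos^2\theta$.

The functions $\sqrt2\,u_{1,2}$ have squared norms $N(1\pm m_3)$. The map $N'\mapsto\mathcal E_{N'}[g_\perp]$ is Lipschitz on $[0,2M]$. Indeed, it is the infimum over $\|f\|=1$ of $E_s[\sqrt{N'}f;g_\perp]$, a quadratic polynomial in $N'$, and the argument leading to Eq.~(\ref{apriori}) lets us restrict to $\|f_x\|\le C$. Equation~(\ref{split}) thus gives $\bar E\ge\mathcal E_N[g_\perp]-C|m_3|$. By Eq.~(\ref{Zm}), $|m_3|\le|Z|/\cos\theta+C\delta$. Hence
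\[
E\ge\mathcal E_N[g_\perp]-C\delta-C|Z|/\cos\theta .
\]
This proves the lower bound in Eq.~(\ref{Ec}). It also proves Eq.~(\ref{perm}) and the statement on the sign, since $E$ is conserved and $Z$ is continuous.

For the upper bound, take $u=f\chi$ with $f$ from a minimizing sequence for $\mathcal E_N[g_\perp]$. Choose the unit vector $\chi^\dagger\vs\chi$ orthogonal to both $(0,0,1)$ and $\int|f|^2\ve\,dx$. Then $Z=0$ and $n_3=0$ exactly, and Eq.~(\ref{avg}) gives $E=E_s[f;g_\perp]+O(\delta)$.

Finally, let $\Delta=0$ and let $g_-$ have one sign. Then
\begin{equation}
g_\parallel-g_\perp=\frac{(g_1-g_2)(2\beta^2-\alpha^2)}{4\kappa^2}
\label{magic}
\end{equation}
has one sign as well. Let $g_>$ be the larger of $g_\parallel$ and $g_\perp$. From $0\le n_3^2\le\rho^2$ and $\big|\partial_x|u|\big|\le|u_x|$ we get $\bar E\ge E_s[\,|u|;g_>]$. Equality holds for $u=f\chi$ with $f\ge0$, if we take $n_3=\rho$ when $g_>=g_\parallel$ and $n_3=0$ otherwise. The formula for $E_{\min}$ now follows from Eq.~(\ref{avg}).
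\end{proof}

Let us apply this to the case $g_1>g_2$, with $\Delta=0$ and periodic $V$. The width of the energy window for permanent self-trapping is
\begin{equation}
E_c-E_{\min}=
\begin{cases}
\mathcal E_N[g_\perp]-\mathcal E_N[g_\parallel]+O(\delta), & \beta>\alpha/\sqrt2,\\
O(\delta), & \beta\le\alpha/\sqrt2 .
\end{cases}
\label{window}
\end{equation}
As $\beta$ grows at fixed $\alpha$, $g_\perp$ falls and $g_\parallel$ rises. The leading term is therefore nondecreasing in $\beta$, which gives a precise form to the trend reported in Ref.~\cite{ss24}.

The leading term in the first line is strictly positive when $\inf g_->0$. To see this, multiply the lowest Bloch function, of energy $\lambda_0$, by an envelope of large width $l$. The linear energy exceeds $\lambda_0N$ by $O(l^{-2})$, while the attraction lowers the energy by at least $c/l$. Thus $\mathcal E_N[g_\perp]<\lambda_0N$, so $\int|f|^4dx$ stays away from zero along a minimizing sequence. Using this sequence in $E_s[f;g_\parallel]$ gives $\mathcal E_N[g_\parallel]<\mathcal E_N[g_\perp]$.

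Without lattices, $\mathcal E_N[g]=-g^2N^3/24$ and the leading term is $N^3(g_\parallel^2-g_\perp^2)/24$. At $\beta=\alpha/\sqrt2$ the averaged energy $\bar E$ is isotropic in spin. The same cancellation gives the Manakov equations in elliptically birefringent fibers \cite{menyuk}. The comparison of $g_\parallel$ with $g_\perp$ parallels that of the plane-wave and stripe phases of Raman-coupled gases \cite{lps}.

Theorems~\ref{t2} and \ref{t3} are informative when the gauge potential is strong. For pinned solitons there is also a criterion that needs no such assumption. In the setting of Theorem~\ref{t1}, $Z(t)$ never vanishes if
\begin{equation}
H(\vm_*(0))<H_c-\frac{C\varepsilon^2}{\cos^2\theta},\qquad
H_c=-\max_{|\vm|=1,\ \vb\cdot\vm=0}\vm\cdot K\vm .
\label{crit}
\end{equation}
Indeed, $Z(t)=0$ implies $|\vb\cdot\vm|\le CR$. Since $|\vb|\ge\cos\theta$ and $|\vm|=1-O(R^2)$, the vector $\vm(t)$ then lies within $CR/\cos\theta$ of the circle in Eq.~(\ref{crit}). Thus $H(\vm(t))\ge H_c-C\varepsilon R/\cos\theta$. We insert this in Eq.~(\ref{lyap}), minimize over $R$, and use $H(\vm(0))=H(\vm_*(0))+O(\varepsilon^2)$. The result contradicts Eq.~(\ref{crit}) when $C$ is large enough. The value $H_c$ cannot be raised, because it is attained by a state $\phi\chi$ with $Z=0$. Equation~(\ref{crit}) is the counterpart, for the full GPE and for all times, of the variational condition in Eq.~(16) of Ref.~\cite{ss24}.

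\section{Conclusions}
We have analyzed the population imbalance of a helicoidal SOC-BEC in optical lattices at the level of the full GPE. A pinned soliton with weak spin-dependent terms moves as a classical top. Its JT frequency at zero Zeeman splitting is given by Eq.~(\ref{nu}), and its self-trapping condition by Eq.~(\ref{crit}). Its imbalance changes only through the Zeeman splitting or unequal interactions. An NOL with $k_n=2\kappa$ sustains large oscillations at arbitrarily strong gauge potential.

For lattices with three bounded derivatives, every state of bounded energy keeps its imbalance for $t\ll\kappa^3$. For attractive interactions, states below the energy $\mathcal E_N[g_\perp]-O(1/\beta)$ are self-trapped forever. When $g_1>g_2$ and $\Delta=0$, the corresponding window opens, to leading order, at $\beta=\alpha/\sqrt2$.

The example showing that the time $\kappa^3$ is optimal uses a weak NOL whose period shrinks with $\kappa$. For one fixed cosine lattice, $\kappa^3$ is a lower bound on the locking time, and the true time may be longer.

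\end{document}
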